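\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{\bf Curved fronts of bistable reaction-diffusion equations in spatially periodic media: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study curved fronts of spatially periodic bistable equations in dimensions $N\ge2$, assuming that a pulsating front with positive speed exists in each direction. We give a necessary and sufficient condition for a polyhedral interface, convex or not, of fixed or changing shape, to be carried by a front. When it holds, the fronts with this interface are parametrized by one phase per facet, and each is asymptotically stable. In particular, the transversality condition that H.~Guo and H.~Wang imposed for technical reasons is necessary. Without that condition we still construct curved fronts, also for convex shapes that are not polyhedral. When transversality fails, their lag behind the polyhedron cannot be of smaller order than a logarithm, and the logarithmic order is attained.
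\end{abstract}

\section{Introduction}

We study the spatially periodic reaction-diffusion equation
\begin{equation}\label{eq}
u_t-\nabla\cdot(A(x)\nabla u)=f(x,u),\qquad (t,x)\in\R\times\R^N,
\end{equation}
with $N\ge2$, under the following hypotheses.
\begin{itemize}
\item[(A1)] $f$ is H\"older continuous in $x$ and $C^2$ in $u\in[0,1]$, each uniformly in the other variable.
\item[(A2)] $A$ and $f$ are periodic in $x$ with respect to a lattice $\LL=L_1\mathbb Z\times\dots\times L_N\mathbb Z$.
\item[(A3)] $f(x,0)=f(x,1)=0$, and $f(x,\cdot)$ has one zero in $(0,1)$. There are $\kappa>0$ and $\sigma\in(0,1/2)$ such that $f_u\le-\kappa$ for $u\in[0,\sigma]\cup[1-\sigma,1]$.
\item[(A4)] $A$ is smooth, symmetric and uniformly positive definite.
\end{itemize}
We extend $f$ to a $C^1$ function of $u\in\R$ that is affine on each side of $[0,1]$. All solutions take values in $[0,1]$.

We begin with some known results. For the homogeneous equation with an unbalanced reaction, the planar front of Fife and McLeod \cite{FM} is accompanied by V-shaped and conical fronts \cite{HMR,NT}, pyramidal fronts \cite{T1} and fronts associated with convex sets \cite{T2}. Hamel \cite{Ha} found a front whose shape changes in time. Guo and K.~Wang \cite{GKW} constructed and characterized the fronts made of finitely many planar ones. In a periodic medium, planar fronts are replaced by pulsating fronts.

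\begin{definition}
A pulsating front with direction $e\in\mathbb S^{N-1}$ and speed $c_e$ is an entire solution $U_e(x\cdot e-c_et,x)$ of \eqref{eq} such that $U_e(\xi,\cdot)$ is periodic, and $U_e(-\infty,\cdot)=1$, $U_e(+\infty,\cdot)=0$ uniformly.
\end{definition}

As in \cite{GLLW,GW}, we assume throughout that
\begin{itemize}
\item[(H)] for each $e\in\mathbb S^{N-1}$ there is a pulsating front with $c_e>0$.
\end{itemize}
The speed is then unique, and the profile is unique up to shifts \cite{BH}.

Let $e_1,\dots,e_n$ be distinct unit vectors, $n\ge2$, and let $e_0$ be a unit vector. Put $\mathcal Q=\{x:\min_{i\ge1} x\cdot e_i>0\}$ and $g(x)=|x|c_{x/|x|}/(x\cdot e_0)$. Guo and H.~Wang \cite[Theorem 1.3]{GW} constructed a transition front with interfaces $\partial\mathcal Q+\hat cte_0$ under four conditions:
\begin{itemize}
\item[(i)] $e_i\cdot e_0>0$ for all $i$;
\item[(ii)] $g(e_i)=\hat c$ for all $i$;
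\item[(iii)] $g(e)<\hat c$ for all other unit vectors $e$ in the convex cone generated by $e_1,\dots,e_n$;
\item[(iv)] $\nabla g(e_i)\cdot e_j<0$ for $i\ne j$.
\end{itemize}
They also proved uniqueness for prescribed asymptotics, stability, and a version with reversed inequalities. The case $N=2$, $A=I$ is due to Guo, Li, Liu and Wang \cite{GLLW}, who showed that (ii) and (iii) are necessary there and also constructed a front with three facets. Both papers leave open whether (iv) is needed.

We answer this question by determining all polyhedral interfaces that carry a front. To allow changing shapes, we describe an interface by the time at which it reaches each point.

\begin{definition}
Let $S:\R^N\to\R$ be Lipschitz. An entire solution $V$ of \eqref{eq} is a front with interface function $S$ if, uniformly,
\begin{equation}\label{front}
V(t,x)\to1\ \text{ as }t-S(x)\to+\infty,\qquad V(t,x)\to0\ \text{ as }t-S(x)\to-\infty .
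\end{equation}
\end{definition}

Suppose that $e_0\cdot\nabla S\ge c>0$ for some $e_0$. Then the sets $\Gamma_t=\{S=t\}$ are uniformly Lipschitz graphs, and $|t-S(x)|$ is comparable to $\dist(x,\Gamma_t)$. In that case \eqref{front} says exactly that $V$ is a transition front in the sense of Berestycki and Hamel \cite{BH}, with $\Omega_t^+=\{S<t\}$ and $\Omega_t^-=\{S>t\}$.

We need some notation. For $q\neq0$ set
\[
H(q)=|q|\,c_{q/|q|},\qquad \Phi(q,s,x)=U_{q/|q|}(-s/|q|,x),\qquad u_q(t,x)=\Phi(q,t-q\cdot x,x),
\]
and let $H(0)=0$. Thus $H(q)=1$ exactly when $q=e/c_e$ for some $e$, and then $u_q$ is the pulsating front in the direction $e$.

We call a continuous nonlinear function $T$ \emph{polyhedral} if there is a finite union $\Pi$ of hyperplanes through $0$ such that $T$ is linear on each component of $\R^N\setminus\Pi$. The \emph{ridge set} $\cR$ consists of the points near which $T$ is not linear. The components $F_1,\dots,F_n$ of $\R^N\setminus\cR$ are the \emph{facets}. On $F_i$ we have $T=p_i\cdot x$, and we call $p_i$ the \emph{slope} of $F_i$. Put
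\[
d(x)=\dist(x,\cR),\qquad D(t,x)=|t-T(x)|+d(x).
\]
For $\tau\in\R^n$ let $W_\tau(t,x)=u_{p_i}(t-\tau_i,x)$ for $x\in F_i$; on $\cR$ we use any adjacent facet. Finally, $\partial^+T(x)$ is the set of $q$ such that $T(x+y)\le T(x)+q\cdot y+o(|y|)$, and $\partial^-T(x)$ is defined by the reverse inequality.

\begin{definition}
A polyhedral function $T$ is admissible if:
\begin{itemize}
\item[(C1)] $H(p_i)=1$ for all $i$;
\item[(C2)] for every $x$, and every $q$ that is not the slope of a facet whose closure contains $x$, we have $H(q)<1$ if $q\in\partial^+T(x)$, and $H(q)>1$ if $q\in\partial^-T(x)$;
\item[(C3)] $\nabla H(p_i)\cdot(p_j-p_i)\ne0$ whenever distinct facets $F_i$, $F_j$ share an $(N-1)$-dimensional face.
\end{itemize}
\end{definition}

Our first result is the following. No convexity is assumed in it.

\begin{theorem}\label{main}
For a polyhedral function $T$, the following are equivalent:
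\begin{itemize}
\item[(a)] $T$ is admissible;
\item[(b)] \eqref{eq} has a front with interface function $T$;
\item[(c)] \eqref{eq} has a front with an interface function $S(x)=T(x)+o(\log|x|)$ as $|x|\to\infty$.
\end{itemize}
If they hold, then for each $\tau\in\R^n$ there is exactly one entire solution $V_\tau$ such that
\begin{equation}\label{asym}
V_\tau-W_\tau\to0\quad\text{uniformly as }D(t,x)\to\infty .
\end{equation}
Moreover $\partial_tV_\tau>0$, and every front with interface function $T$ is one of the $V_\tau$.
\end{theorem}

\begin{corollary}\label{cor}
Let $e_1,\dots,e_n$ be distinct unit vectors, $n\ge2$, and let $p_i=e_i/c_{e_i}$, $P=\conv\{p_1,\dots,p_n\}$. A front with interface function $\min_ip_i\cdot x$ exists if and only if
\begin{gather}
H<1\quad\text{on }P\setminus\{p_1,\dots,p_n\},\label{chord}\\
\nabla H(p_i)\cdot(p_j-p_i)<0\quad\text{for }i\ne j.\label{trans}
\end{gather}
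The same holds for $\max_ip_i\cdot x$ with both inequalities reversed.
\end{corollary}

Let us compare this with \cite{GW}. Conditions (i) and (ii) say that all $p_i$ lie on the hyperplane $p\cdot e_0=1/\hat c$. Then $\{\min_ip_i\cdot x=t\}=\partial\mathcal Q+\hat cte_0$. On that hyperplane $g=\hat cH$, and $g$ is homogeneous of degree $0$. Hence (iii) is \eqref{chord} and (iv) is \eqref{trans}. So \emph{the conclusion of \cite[Theorem 1.3]{GW} fails whenever (iv) fails}. Conditions (i) and (ii) serve only to keep the shape fixed. The conditions (C2) and (C3) resemble the Oleinik and Lax conditions for shocks; for almost planar corners this analogy is due to Haragus and Scheel \cite{HS}.

All the fronts of Theorem \ref{main} are stable.

\begin{theorem}\label{stab}
Let $T$ be admissible and $\tau\in\R^n$. Let $u$ solve \eqref{eq} for $t>0$ with initial value $0\le u_0\le1$. If $u_0(x)-W_\tau(0,x)\to0$ uniformly as $D(0,x)\to\infty$, then $\|u(t,\cdot)-V_\tau(t,\cdot)\|_{L^\infty(\R^N)}\to0$ as $t\to+\infty$.
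\end{theorem}

Next we show that a curved front exists without (iv), if its interface may drift away from the polyhedron. Infinitely many directions are allowed here. We write $\ext K$ for the set of extreme points of $K$.

\begin{theorem}\label{degen}
Let $K\subset\R^N$ be compact and convex, with more than one point. Assume that $H=1$ on $\ext K$ and $H<1$ on $K\setminus\ext K$, and let $T(x)=\min_{p\in K}p\cdot x$. Then \eqref{eq} has a front $V$, with $V_t>0$, whose interface function satisfies
\[
S(0)=0,\qquad S(x+y)-S(x)\ge T(y),\qquad S(x)=T(x)+o(|x|)\ \text{ as }|x|\to\infty .
\]
In particular $V$ is a transition front if $0\notin K$. If $K$ is a polytope with vertices $p_1,\dots,p_n$, then also:
\begin{itemize}
\item[(a)] if $z_k\in\LL$, $|z_k|\to\infty$ and $z_k/|z_k|$ tends to a point of $F_i$, then $V(t+S(z_k),x+z_k)$ tends locally uniformly to a time shift of $u_{p_i}$;
\item[(b)] if \eqref{trans} fails, then $\limsup_{|x|\to\infty}(S-T)/\log|x|>0$;
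\item[(c)] if $1-H(q)\ge c\dist(q,\ext K)^2$ on $K$ for some $c>0$, then $0\le S-T\le C\log(2+|x|)$.
\end{itemize}
\end{theorem}

This applies under (i)--(iii) alone, provided that each $e_i$ contributes a facet to $\mathcal Q$. We do not decide whether these fronts are unique or stable, nor whether the hypothesis on $K$ is necessary. Our last result shows that the degenerate case occurs, and that $o(\log|x|)$ cannot be replaced by $O(\log|x|)$ in Theorem \ref{main}.

\begin{proposition}\label{example}
Let $A=I$ and $f=u(1-u)\big(2u-1+\eps(2+\cos2\pi x_1)\big)$ with $\eps>0$ small. Then (H) holds, and there are $e_0,e_1,e_2$ that satisfy (i)--(iii) but not (iv). They can be chosen so that the hypothesis of Theorem \ref{degen}(c) holds for $K=[p_1,p_2]$.
\end{proposition}

Several of our tools come from earlier work. The barriers combine those of \cite{GLLW,GW} with those of \cite{FM}, and the sliding method follows \cite{BH}. For the link between fronts and eikonal equations see \cite{BS,W}, and for pulsating fronts as limits of translates see \cite{GHR}. We use standard facts on viscosity solutions \cite{CIL}. The use of Harnack's inequality at contact points is in the spirit of \cite{Sa}.

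Section 2 contains the barriers and comparison results. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 3, Theorem \ref{stab} in Section 4, and Theorem \ref{degen} in Section 5. The appendix contains the proof of Proposition \ref{example}.

\section{Preliminaries}

We write $\cN u=u_t-\nabla\cdot(A\nabla u)-f(x,u)$. The letters $C,c,\mu$ denote positive constants that may change. A translate of $u$ is a function $u(t+t_k,x+z_k)$ with $z_k\in\LL$. Sequences of translates of solutions have locally uniformly convergent subsequences, and we pass to subsequences without comment.

\subsection{Pulsating fronts, supersolutions and subsolutions}

We use the following properties from \cite[Lemmas 2.1--2.3]{GW}; for $A=I$ see \cite{G,GLLW}.

\begin{lemma}\label{known}
With a suitable normalization of the shifts, $c_e$ and $U_e$ are twice continuously differentiable in $e$. Denote derivatives in $e$ by primes. Then, uniformly in $e$ and $x$,
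\[
|\partial_\xi U_e|+|\partial_{\xi\xi}U_e|+|\nabla_x\partial_\xi U_e|+|U_e'|+|\partial_\xi U_e'|\le Ce^{-\mu|\xi|},\qquad |U_e''|+|\nabla_xU_e'|\le C,
\]
and $-\partial_\xi U_e$ has a positive lower bound on each bounded interval of $\xi$.
\end{lemma}

Let $\Sigma=\{1/2\le H\le2\}$. For $q\in\Sigma$, the derivatives $\Phi_s,\Phi_q,\Phi_{ss},\Phi_{sx},\Phi_{qs},\Phi_{qx},\Phi_{qq}$ are bounded. As $|s|\to\infty$, $\Phi_q$ tends to $0$ and $\Phi$ tends to its limits, both exponentially. Since $u_q(H(q)t,x)$ solves \eqref{eq}, we have $\cN u_q=(1-H(q))\Phi_s$.

Now let $w=\Phi(\nabla\phi(x),t-\phi(x),x)$, where $\nabla\phi\in\Sigma$ and $|\nabla^2\phi|\le1$. The chain rule gives the same terms as for a linear $\phi$, and further terms that contain $\nabla^2\phi$ or $\nabla^3\phi$ times one of the bounded derivatives above. Hence
\begin{equation}\label{resid}
\big|\cN w-(1-H(\nabla\phi))\Phi_s\big|\le C(|\nabla^2\phi|+|\nabla^3\phi|).
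\end{equation}

\begin{lemma}\label{barrier}
There are $\alpha,\beta\in(0,\sigma/4)$ and $\omega>0$ with the following property. Let $\phi$ and $0\le\eta\le1$ be smooth in an open set $\Omega$, with $\nabla\phi\in\Sigma$ and, for one choice of sign,
\begin{equation}\label{barhyp}
\pm(1-H(\nabla\phi))\ge\eta,\qquad |\nabla^2\phi|+|\nabla^3\phi|+|\nabla\eta|+|\nabla^2\eta|\le\alpha\eta .
\end{equation}
Let $m(t)=m_0e^{-\kappa(t-t_0)}$ with $0\le m_0\le\sigma/4$, and let $\zeta'(t)\ge\omega m(t)-\frac12\inf\eta$. Then
\[
w^\pm=\Phi(\nabla\phi,t-\phi\pm\zeta(t),x)\pm(\beta\eta+m(t))
\]
satisfies $\pm\cN w^\pm\ge0$ for $t\ge t_0$ and $x\in\Omega$.
\end{lemma}

\begin{proof}
By \eqref{resid},
\[
\pm\cN w^\pm\ge(\eta/2+\omega m)\Phi_s-C\alpha\eta-\kappa m\pm\big(f(x,\Phi)-f(x,w^\pm)\big).
\]
If $\Phi\notin[\sigma/2,1-\sigma/2]$, the last term is at least $\kappa(\beta\eta+m)$, and it suffices that $C\alpha\le\kappa\beta$. Otherwise $\Phi_s\ge c$, and the last term is at least $-\|f_u\|_\infty(\beta\eta+m)$. So we take $\omega$ large, $\beta$ small, and then $\alpha$ small.
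\end{proof}

Unless stated otherwise we take $\zeta(t)=\omega\int_{t_0}^tm$, so that $0\le\zeta\le\omega m_0/\kappa$.

\subsection{Comparison principles}

If $w$ is bounded and $w_t-\nabla\cdot(A\nabla w)+\kappa w\le0$ wherever $w>0$, the maximum principle gives
\begin{equation}\label{MP}
\sup w(t,\cdot)_+\le e^{-\kappa(t-t_0)}\sup w(t_0,\cdot)_+\qquad(t\ge t_0).
\end{equation}

\begin{lemma}\label{tails}
Let $S$ be Lipschitz and let $u$ solve \eqref{eq} for $t_0<t\le t_1$. Suppose that $u(t_0,x)\le\delta\le\sigma$ wherever $t_0<S(x)$. Then
\begin{equation}\label{crude}
u\le\delta+e^{C(t-t_0)+t_0-S(x)+2}.
\end{equation}
If in addition $u\le\sigma$ wherever $t<S(x)$, then
\begin{equation}\label{tail}
u\le\delta e^{-\kappa(t-t_0)}+Ce^{\mu(t-S(x))}.
\end{equation}
The constants depend on $S$ only through its Lipschitz constant. The same holds for $1-u$, with the signs of $t-S$ and $t_0-S$ reversed.
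\end{lemma}

\begin{proof}
Let $\tilde S$ be a mollification of $S$ with $|\tilde S-S|\le1$. For large $C$, the function $\delta+e^{C(t-t_0)+t_0-\tilde S+1}$ is a supersolution, which gives \eqref{crude}. The function $u-\delta e^{-\kappa(t-t_0)}-e^{\mu(t-\tilde S+1)}$ is positive only where $t<S$, and there $f(x,u)\le-\kappa u$. So \eqref{MP} applies to it when $\mu$ is small. The proof for $1-u$ is the same.
\end{proof}

Letting $t_0\to-\infty$, we see that the limits in \eqref{front} are reached exponentially.

\begin{lemma}\label{liou}
Let $V$ be an entire solution, let $\phi$ be Lipschitz and let $c>0$.
\begin{itemize}
\item[(a)] If $H\le1-c$ on every $\partial^+\phi(x)$, and $V\le\sigma$ wherever $t\le0$ and $t<\phi(x)$, then $V\equiv0$.
\item[(b)] If $H\ge1+c$ on every $\partial^-\phi(x)$, and $V\ge1-\sigma$ wherever $\phi(x)<t\le0$, then $V\equiv1$.
\end{itemize}
\end{lemma}

\begin{proof}
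We prove (a), first for an affine $\phi$ with gradient $q$. If $q=0$, use \eqref{MP}. Otherwise let $p=q/H(q)$. By \eqref{tail}, $V(t_0,x)\le u_p(t_0/H(q)+C,x)+\sigma/4$ for all $t_0\le0$. Lemma \ref{barrier} with $\eta=0$ gives
\[
V(t,x)\le u_p\big(t-t_0+t_0/H(q)+C,x\big)+e^{-\kappa(t-t_0)}\qquad(t\ge t_0).
\]
The right side tends to $0$ as $t_0\to-\infty$.

For general $\phi$, suppose that $V\not\equiv0$. By \eqref{MP}, the set $E=\{t\le0,\ V>\sigma\}$ is not empty. Let $\phi_k(x)=\max_y(\phi(y)-|x-y|^2/2k)$. Then $\phi_k(x)-t$ is bounded above on $E$. Choose $(t_k,x_k)\in E$ at which it is within $1$ of its supremum, and let $y_k$ realize $\phi_k(x_k)$. Then $q_k=(y_k-x_k)/k\in\partial^+\phi(y_k)$, and on $E$
\[
t-t_k\ge\phi_k(x)-\phi_k(x_k)-1\ge q_k\cdot(x-x_k)-|x-x_k|^2/2k-1 .
\]
Translate by $t_k$ and a lattice point nearest to $x_k$. The limit is a nonzero solution that contradicts the affine case with $q=\lim q_k$.

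For (b) use the subsolutions of Lemma \ref{barrier}, the set $\{t\le0,\ V<1-\sigma\}$ and $\min_y(\phi(y)+|x-y|^2/2k)$. Now $t_0/H(q)-t_0\to+\infty$ as $t_0\to-\infty$.
\end{proof}

\begin{lemma}\label{blow}
Let $S_k$ be uniformly Lipschitz, $R_k\to\infty$, and $S_k(R_k\,\cdot)/R_k\to S$ locally uniformly. If $q\in\partial^-S(x)$, there are $z_k\in\LL$ such that
\[
\liminf_k\,[S_k(z_k+y)-S_k(z_k)]\ge q\cdot y-C\qquad\text{for all }y.
\]
If the $S_k$ are interface functions of fronts $V_k$ for which \eqref{front} is uniform in $k$, then $H\ge1$ on $\partial^-S(x)$ and $H\le1$ on $\partial^+S(x)$.
\end{lemma}

\begin{proof}
Take $\varphi\in C^1$ with $\nabla\varphi(x)=q$ such that $S-\varphi$ has a strict minimum at $x$ in a closed ball centered at $x$. The minimum points $x_k$ of $S_k(R_k\,\cdot)/R_k-\varphi$ in this ball tend to $x$. Hence
\[
S_k(R_kx_k+y)-S_k(R_kx_k)\ge R_k\big(\varphi(x_k+y/R_k)-\varphi(x_k)\big)\to q\cdot y .
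\]
Take $z_k$ nearest to $R_kx_k$. Lemma \ref{liou}(a), applied to the limit of $V_k(t+S_k(z_k),x+z_k)$, gives $H(q)\ge1$. For $\partial^+S$ use maxima and Lemma \ref{liou}(b).
\end{proof}

By a \emph{limit} of a front $V$ we mean a limit of translates $V(t+t_k,x+z_k)$ with $t_k-S(z_k)$ bounded. It is again a front, and its limits are limits of $V$. Let $Z(V)$ be the set of $p$ such that $u_p$ is a limit of $V$. Note that $H=1$ on $Z(V)$.

\begin{lemma}\label{slide}
Let $V$ be a front with interface function $S$. Let $\tilde V\not\equiv0$ be an entire solution that tends to $0$ uniformly as $t-S(x)\to-\infty$. Then there is a least $s^*\in\R$ such that $V(\cdot+s,\cdot)\ge\tilde V$ for all $s\ge s^*$. Along some sequence with $t_k-S(z_k)$ bounded, the translates of $V(\cdot+s^*,\cdot)$ and of $\tilde V$ have the same limit.
\end{lemma}

\begin{proof}
Let $G_s=\{\tilde V\ge\sigma,\ V(\cdot+s,\cdot)\le1-\sigma\}$. If $V(\cdot+s,\cdot)\ge\tilde V$ on $G_s$, then (A3) and \eqref{MP} give this inequality everywhere. The set $G_s$ is empty for large $s$, and $\tilde V\not\equiv0$, so $s^*$ exists. There are $s_k\uparrow s^*$ for which the inequality fails at some $(t_k,x_k)\in G_{s_k}$. Then $t_k-S(x_k)$ is bounded. Take $z_k$ nearest to $x_k$. The two limits are ordered and touch. They coincide by the strong maximum principle and uniqueness for the Cauchy problem.
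\end{proof}

\begin{lemma}\label{props}
Let $V$ be a front with interface function $S$.
\begin{itemize}
\item[(a)] $V_t$ has a positive lower bound on each set $\{|t-S(x)|\le R\}$.
\item[(b)] For each $b\in\LL$ there is $p\in Z(V)$ such that $V(t+p\cdot b,x+b)\ge V(t,x)$ everywhere.
\item[(c)] If $Z(V)=\{p\}$, in particular if $S=p\cdot x$, then $V$ is a time shift of $u_p$.
\item[(d)] Let $\tilde V$ be a front with interface function $S$, and let $\Pi'$ be a finite union of affine hyperplanes. If $V-\tilde V\to0$ uniformly as $\dist(x,\Pi')\to\infty$, then $V\equiv\tilde V$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{slide} with $\tilde V=V$. No front is periodic in time, so $s^*=0$. The strong maximum principle gives $V_t>0$. The same holds for all limits of $V$, and the lower bound follows by compactness.

(b) Apply Lemma \ref{slide} to $V(\cdot,\cdot+b)$ and $V$. We get $V(t+s^*,x+b)\ge V(t,x)$, with equality for some limit of $V$. This equality persists in further limits. Repeating the argument with the vectors of a basis of $\LL$, we obtain a limit $V_*$ and a vector $p$ with
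\begin{equation}\label{inv}
V_*(t+p\cdot z,x+z)=V_*(t,x)\qquad(z\in\LL).
\end{equation}
By (a), $s^*=p\cdot b$. Now $p\cdot x$ is an interface function of $V_*$, so $H(p)=1$ by Lemma \ref{liou}. All translates of $u_p$ and $V_*$ are time shifts. Hence Lemma \ref{slide} shows that $V_*$ is a time shift of $u_p$.

(c) By (b) for $b$ and $-b$, $V$ itself satisfies \eqref{inv}.

(d) Take $s^*,t_k,z_k$ from Lemma \ref{slide}, and let $V_*$ be the corresponding limit of $V$. For each $j$, finitely many slabs of width $2j$ cannot contain all lattice points of a large ball. So there is $y_j\in\LL$ with $\dist(z_k+y_j,\Pi')\ge j$ for infinitely many $k$. Thus $\sup_t|V_*(t+s^*,y_j)-V_*(t,y_j)|\to0$, and (a) gives $s^*=0$. So $V\ge\tilde V$, and we conclude by symmetry.
\end{proof}

\section{Existence of curved fronts}

The hyperplanes of $\Pi$ divide $\R^N$ into finitely many relatively open convex cones of various dimensions, which we call \emph{cells}. The function $T$ is linear on the closure of each cell.

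\subsection{Necessary conditions}

The idea is to slide pulsating fronts of nearby slopes against $V$. At a contact point, Harnack's inequality forces $V$ to have almost that slope. If the speeds agree to second order, the interface can therefore turn only very slowly.

\begin{proposition}\label{nec}
Assume (c) of Theorem \ref{main}. Then for each $x_0$ and each sign:
\begin{itemize}
\item[(E1)] $\pm(1-H)\ge0$ on $\partial^\pm T(x_0)$;
\item[(E2)] if $p,\,p+\xi\in\partial^\pm T(x_0)$, $\xi\ne0$ and $H(p)=1$, then $\nabla H(p)\cdot\xi\neq0$.
\end{itemize}
\end{proposition}

\begin{proof}
Lemma \ref{blow} gives (E1). Suppose that (E2) fails for $\partial^+T(x_0)$. With $q_s=p+s\xi$ we have $|1-H(q_s)|\le Cs^2$ for small $s$. After replacing $x_0$ by a multiple, $T(x)\le q_s\cdot x$ for $|x-x_0|\le1$ and $s\in[0,1]$, with equality at $x_0$.

Let $V$ be the given front. For $z\in\LL$ define $\theta(z)$ by $V(\theta(z),z)=1/2$, so that $\theta-S$ is bounded. For large $R$ let $B$ be the closed ball with center $Rx_0$ and radius $R$, and set
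\[
\psi(x)=R^{-1/2}\sqrt{1+|x-Rx_0|^2},\qquad \lambda(s)=\max_{z\in\LL\cap B}\big(\theta(z)-q_s\cdot z-\psi(z)\big).
\]
The function $\lambda$ is convex. Using $T\le q_s\cdot x$ in $B$ for the upper bound, and $z$ nearest to $Rx_0$ for the lower bound, we get
\begin{equation}\label{small}
\max_{[0,1]}|\lambda|=o(\log R).
\end{equation}

\emph{Step 1: a contact point.} Let $R^{-1/4}\le s\le s_0$, where $s_0$ is small and fixed. The constants below do not depend on $s$ or $R$. Define $a_s$ by $\Phi(q_s,a_s,0)=1/2$, and put
\[
w_\tau(t,x)=\Phi\big(q_s,\,t-\tau-q_s\cdot x-\psi(x)+a_s,\,x\big)\qquad(\tau\in\R).
\]
Then $|\cN w_\tau|\le C(s^2+R^{-1/2})<\kappa\eps$, where $\eps=C_1s^2$ and $C_1$ is large. Let $\tau$ be the least number such that $w_\tau\le V+\eps$ in $\R\times B$. Since $w_\tau-V\to0$ as $|t|\to\infty$, equality holds at some $(t_1,x_1)$. Evaluating the inequality at the points $(\theta(z),z)$ gives
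\begin{equation}\label{up}
\lambda(s)\le\tau+C\eps .
\end{equation}
By \eqref{small} and \eqref{up}, $\tau+q_s\cdot x+\psi-S\ge\sqrt R/3$ for $R/2\le|x-Rx_0|\le R$. At such points either $w_\tau$ or $1-V$ is at most $Ce^{-c\sqrt R}<\eps$. Hence $|x_1-Rx_0|<R/2$.

At the interior maximum $(t_1,x_1)$ of $w_\tau-V$ we have $\cN w_\tau+f(x_1,w_\tau)-f(x_1,V)\ge0$. By (A3), this excludes both $w_\tau\le\sigma$ and $V\ge1-\sigma$. Therefore
\begin{equation}\label{phase}
|t_1-\tau-q_s\cdot x_1-\psi(x_1)|\le C.
\end{equation}

\emph{Step 2: a lower bound for $\lambda''$.} Fix $b\in\LL$ with $\xi\cdot b\ge2$, and put $t_y=\tau+q_s\cdot y+\psi(y)$. By \eqref{phase}, there is $z\in\LL$ with $|z-x_1|\le C$ such that $t_z,t_{z+b}\in[t_1-C,t_1-2]$. The function $v=V+\eps-w_\tau$ is nonnegative in $\R\times B$ and vanishes at $(t_1,x_1)$. It solves a linear parabolic equation with bounded coefficients and a source bounded by $C\eps$. Harnack's inequality gives $v(t,y)\le C\eps$ for $y\in\{z,z+b\}$ and $|t-t_y|\le1$.

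Since $w_\tau(t_y-r,y)\le1/2-cr$ for $0\le r\le1$, it follows that $\theta(y)\ge t_y-C\eps$ at both points. Testing with $z$ and $z+b$, we get for $h>0$
\[
\lambda(s+h)\ge\tau-C\eps-h\,\xi\cdot z,\qquad\lambda(s-h)\ge\tau-C\eps+h\,\xi\cdot(z+b).
\]
With \eqref{up} this yields, for a constant $M$,
\[
\lambda(s+h)+\lambda(s-h)-2\lambda(s)\ge2h-Ms^2 .
\]
Take $h=Ms^2$. Then the measure $\lambda''$ gives mass at least $1$ to $(s-Ms^2,s+Ms^2)$.

\emph{Step 3: conclusion.} For $s=1/(4Mj)$, $j=1,2,\dots$, these intervals are disjoint. Summing over those with $R^{-1/4}\le s\le s_0$, we find
\[
\lambda(0)+\lambda(1)-2\lambda(\tfrac12)=\int_0^1\min(r,1-r)\,\lambda''(dr)\ge c\log R .
\]
This contradicts \eqref{small}.

For $\partial^-T(x_0)$, take $\lambda(s)=\max(q_s\cdot z-\theta(z)-\psi(z))$ and $w_\tau=\Phi(q_s,t+\tau-q_s\cdot x+\psi+a_s,x)$. Let $\tau$ be the least number such that $v=w_\tau+\eps-V\ge0$ in $\R\times B$. The same three steps apply, with $t_y=q_s\cdot y-\tau-\psi(y)$.
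\end{proof}

\begin{lemma}\label{EC}
Conditions (E1) and (E2) imply that $T$ is admissible.
\end{lemma}

\begin{proof}
In $F_i$ we have $\partial^\pm T=\{p_i\}$, which gives (C1). Near a generic point of a common face of $F_i$ and $F_j$, $T$ is the minimum or the maximum of $p_i\cdot x$ and $p_j\cdot x$, and $p_i\ne p_j$. So one of $\partial^\pm T$ equals $[p_i,p_j]$, which gives (C3).

For (C2), let $q\in\partial^+T(x)$ and $H(q)=1$; the other sign is symmetric. The function $\ell(y)=T(y)-q\cdot y$ vanishes on the cell of $x$. On each cell whose closure contains $x$ it is linear and nonpositive, hence negative or identically zero. Among these cells choose one of largest dimension on which $\ell=0$. Let $E$ be its span and $y$ one of its points.

If $E\ne\R^N$, then $\ell<0$ on all other cells near $y$. So $\ell\le-c\dist(\cdot,E)$ near $y$, and $q+\xi\in\partial^+T(y)$ for all small $\xi\perp E$. By (E1), $\nabla H(q)\cdot\xi=0$, contrary to (E2). Thus $E=\R^N$, and $q$ is the slope of a facet whose closure contains $x$.
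\end{proof}

\subsection{An a priori estimate}

In this subsection $T$ is admissible. Let $v_i=-\nabla H(p_i)/|\nabla H(p_i)|$; note that $p_i\cdot\nabla H(p_i)=1$.

\begin{lemma}\label{geom}
\begin{itemize}
\item[(a)] There are $\nu\in(0,1)$ and $c_0>0$ such that, if $x\in F_i$ and $y\cdot v_i\ge\nu|y|$, then $x+y\in F_i$ and $d(x+y)\ge d(x)+c_0|y|$.
\item[(b)] For each small $\eps>0$ there is $c>0$ such that $\pm(1-H)\ge c$ on $\partial^\pm(T\pm\eps d)(x)$ for all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Consider an $(N-1)$-dimensional cell between distinct facets $F_i$ and $F_j$. If $T$ is the minimum of $p_i\cdot x$ and $p_j\cdot x$ there, then $p_j-p_i$ is an inner normal of $F_i$, and (C1)--(C3) give $\nabla H(p_i)\cdot(p_j-p_i)<0$. If $T$ is the maximum, both signs change. So every $y$ in some open cone around $v_i$ points strictly into $F_i$ along all these cells.

For almost every $x\in F_i$, the ray $x+\R_+y$ meets no cell of dimension less than $N-1$, and therefore stays in $F_i$. Hence the open set $F_i+y$ lies in the interior of $\overline{F_i}$, which is $F_i$. Choose $\nu$ and $c_0$ so that the open cone contains the ball $B(y,c_0|y|)$ whenever $y\cdot v_i\ge\nu|y|$. Adding this ball to $B(x,d(x))$ proves (a).

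(b) We take the upper sign. If $x\in F_i$, an element of $\partial^+(T+\eps d)(x)$ has the form $p_i+\eps\xi$ with $\xi\in\partial^+d(x)$. Then $|\xi|\le1$, and $\xi\cdot v_i\ge c_0$ by (a). So $H(p_i+\eps\xi)\le1-c\eps$.

If $x\in\cR$, then $\partial^+(T+\eps d)(x)$ is a compact subset of $\partial^+T(x)$ that depends only on the cell of $x$. It contains no slope of an adjacent facet, because $d$ grows linearly along some short segment from $x$ into that facet. Now use (C2). The lower sign is symmetric.
\end{proof}

For $y\in F_i$ and $0<a<1$ define
\[
\rho_y(x)=(x-y)\cdot v_i-\nu\sqrt{a^{-2}+|x-y|^2},\qquad\Omega_y=\{\rho_y>0\}.
\]
Then $\overline{\Omega_y}\subset F_i$, and $d(x)\ge d(y)+c_0|x-y|$ there. Moreover
\begin{equation}\label{rho}
|\nabla\rho_y|\le2,\qquad v_i\cdot\nabla\rho_y\ge1-\nu,\qquad|\nabla^2\rho_y|+|\nabla^3\rho_y|\le Ca .
\end{equation}
If $x\in F_i$ and $d(x)\ge R>0$, then $y=x-(d(x)-R)v_i$ belongs to $F_i$ and satisfies
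\begin{equation}\label{vertex}
d(y)\ge R,\qquad\rho_y(x)\ge(1-\nu)(d(x)-R)-1/a .
\end{equation}

\begin{proposition}\label{apriori}
Fix $\tau\in\R^n$. There is $C_0$ such that, for each small $\delta>0$ and each $R>0$, there is $R'$ with the following property. If $t_0\in\R$, $u$ solves \eqref{eq} for $t>t_0$, and $|u-W_\tau|\le\delta$ on $\{t=t_0,\ D\ge R\}$, then $|u-W_\tau|\le C_0\delta$ on $\{t\ge t_0,\ D\ge R'\}$.
\end{proposition}

\begin{proof}
We prove the upper bound. After enlarging $R$, we have $u(t_0,x)\le2\delta$ wherever $t_0<T(x)-R$. For $t_1>t_0$ let
\[
E=\{t_0<t\le t_1,\ u>\sigma\},\qquad M=\max\Big(R,\ \sup_E\,(T(x)-t)\Big).
\]
The constants $C$ in this proof may depend on $\delta$ and $R$, but not on $u,t_0,t_1$ or $M$. By \eqref{crude},
\begin{equation}\label{finite}
T(x)-t\le C(1+t-t_0)\quad\text{on }E,
\end{equation}
so $M$ is finite. Put $m(t)=2\delta e^{-\kappa(t-t_0)}$. By \eqref{tail},
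\begin{equation}\label{ahead}
u\le m(t)+Ce^{\mu(t-T(x)+M)}\qquad(t_0\le t\le t_1).
\end{equation}

\emph{Step 1: a barrier in each facet.} Let $y\in F_i$ with $d(y)\ge R$. Set $G(r)=(\eps/a)\log(1+e^{ar/\eps})$ and
\[
\psi=G(M+C_1-\eps\rho_y),\qquad\chi=G'(M+C_1-\eps\rho_y)\in(0,1),\qquad\phi=p_i\cdot x+\tau_i-\psi ,
\]
where $C_1>0$. Then $\nabla\phi=p_i+\eps\chi\nabla\rho_y$ and $\nabla\chi=-a\chi(1-\chi)\nabla\rho_y$. By \eqref{rho}, we can fix $\eps\le\delta$ so small that
\[
1-H(\nabla\phi)\ge\eta:=c_1\eps\chi,\qquad|\Phi(\nabla\phi,\cdot,\cdot)-\Phi(p_i,\cdot,\cdot)|\le\delta
\]
for some $c_1\in(0,1)$, and that Lemma \ref{geom}(b) holds for $\eps'=(1-\nu)\eps$. We then fix $a$ so small that \eqref{barhyp} holds. Let $w^+$ be the supersolution of Lemma \ref{barrier}.

At $t=t_0$ we have $w^+\ge W_\tau+\delta\ge u$ in $\Omega_y$. On $\partial\Omega_y$ we have $\chi\ge1/2$ and $\psi\ge M+C_1$. There, either the last term of \eqref{ahead} is at most $\beta c_1\eps/2$, so that $u\le w^+$, or $t-T+M\ge-C$. In the second case $w^+\ge1$ if $C_1$ is fixed large enough. Thus $u\le w^+$ in $[t_0,t_1]\times\Omega_y$. By \eqref{vertex},
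\begin{equation}\label{facet}
u(t,x)\le W_\tau\big(t+G(M+C-\eps'd(x)),x\big)+C_2\delta\qquad\text{for }t_0\le t\le t_1,\ d(x)\ge C,
\end{equation}
where $C_2$ is independent of $\delta$ and $R$. We may assume that $C_2\delta\le\sigma/2$. Since $G(r)\le r_++C$, we obtain
\begin{equation}\label{gain}
T(x)-t\le(M-\eps'd(x))_++C\quad\text{on }E.
\end{equation}
(Where $d(x)\le C$, this follows from the definition of $M$.)

\emph{Step 2: $M$ is bounded.} Suppose that $M_k\to\infty$ for a sequence of data $u_k,t_{0,k},t_{1,k}$. Choose $(t_k,x_k)\in E_k$ with $T(x_k)-t_k\ge M_k-1$, and $z_k\in\LL$ nearest to $x_k$. By \eqref{gain}, $d(x_k)$ is bounded. By \eqref{finite}, $t_k-t_{0,k}\to\infty$. So $u_k(t+t_k,x+z_k)$ tends to an entire solution $u_\infty\not\equiv0$.

Let $\varphi$ be a limit of $(T+\eps'd)(\cdot+z_k)-(T+\eps'd)(z_k)$. By Lemma \ref{geom}(b) and the stability of viscosity inequalities, $H\le1-c$ on every $\partial^+\varphi(x)$. For fixed $x$ and large $k$ we have $M_k\ge\eps'd(x+z_k)$. Hence \eqref{gain} shows that $t\ge\varphi(x)-C$ wherever $t\le0$ and $u_\infty>\sigma$. This contradicts Lemma \ref{liou}(a).

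\emph{Step 3: conclusion.} Now \eqref{ahead} and \eqref{facet} hold for all $t\ge t_0$ with a fixed $M$. If $d(x)$ is large, the upper bound follows from \eqref{facet}, since $G(-\infty)=0$. If $T(x)-t$ is large, it follows from \eqref{ahead}. If $t-T(x)$ is large, then $W_\tau\ge1-\delta$.

The lower bound is proved in the same way. One uses the set $\{u<1-\sigma\}$, the quantity $t-T(x)$, the subsolution $w^-$ with $\phi=p_i\cdot x+\tau_i+\psi$, the function $T-\eps'd$ and Lemma \ref{liou}(b).
\end{proof}

\subsection{Existence, uniqueness and classification}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (b) implies (c), and Section 3.1 shows that (c) implies (a). Assume (a).

\emph{Step 1: existence and uniqueness.} Let $u_k$ solve \eqref{eq} for $t>-k$ with $u_k(-k,\cdot)=W_\tau(-k,\cdot)$. Proposition \ref{apriori} applies with $R=1$ and every small $\delta$, uniformly in $k$. So a limit $V_\tau$ of the $u_k$ satisfies \eqref{asym}. Any entire solution satisfying \eqref{asym} is a front with interface function $T$, which gives (b). Monotonicity and uniqueness follow from Lemma \ref{props}(a) and (d).

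\emph{Step 2: the local phase.} Let $V$ be any front with interface function $T$. Fix $i$ and write $p=p_i$. For $z\in\LL$ define $\vartheta(z)$ by $V(p\cdot z+\vartheta(z),z)=u_p(0,0)$. Extend $\vartheta$ smoothly to $\R^N$ by a partition of unity made of the lattice translates of one cutoff function. By Lemma \ref{props}(c), $V(t+p\cdot z+\vartheta(z),x+z)\to u_p(t,x)$ as $d(z)\to\infty$ in $F_i$. Hence
\begin{equation}\label{slow}
|\nabla\vartheta|+|\nabla^2\vartheta|+\sup_t|V(t,x)-u_p(t-\vartheta(x),x)|\to0\quad\text{as }d(x)\to\infty\text{ in }F_i .
\end{equation}
It remains to show that $\vartheta$ has a limit $\tau_i$, for then $V$ satisfies \eqref{asym}.

\emph{Step 3: a supersolution of the linearized equation.} Write $\mathcal L_Uh=h_t-\nabla\cdot(A\nabla h)-f_u(x,U)h$. In $\Omega_y$ let $\psi=e^{-a\rho_y}$ and
\[
h_0=\psi\Phi_s-\nabla\psi\cdot\Phi_q+\gamma a\psi,
\]
where the derivatives of $\Phi$ are taken at $(p,t-p\cdot x,x)$. Apply \eqref{resid} to $\phi=p\cdot x-r\psi$, divide by $r$ and let $r\to0$. In the sense of distributions this gives
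\[
\mathcal L_{u_p}(\psi\Phi_s-\nabla\psi\cdot\Phi_q)=(\nabla H(p)\cdot\nabla\psi)\Phi_s+O(a^2\psi).
\]
By \eqref{rho},
\[
\mathcal L_{u_p}h_0\ge a\psi\big(c\Phi_s-\gamma f_u(x,u_p)-Ca\big),\qquad h_0\ge\psi(\Phi_s-2a|\Phi_q|+\gamma a).
\]
For large $|s|$ we have $f_u\le-\kappa$ and $\Phi_q$ is small, while $\Phi_s\ge c$ for bounded $s$. So we can fix $\gamma>0$, and then $a$, such that $\mathcal L_{u_p}h_0\ge c\psi$ and $h_0\ge c\psi$. Also $|h_0|+|\nabla h_0|\le C\psi$.

Let $h_1$ be a fine mollification of $h_0$ in $t$. It has the same properties, and $|\partial_th_1|+|\partial_t^2h_1|+|\nabla\partial_th_1|\le C\psi$. By \eqref{slow}, $h(t,x)=h_1(t-\vartheta(x),x)$ satisfies
\begin{equation}\label{lin}
\mathcal L_Vh\ge c\psi,\qquad c\psi\le h\le C\psi\qquad\text{in }\R\times\Omega_y
\end{equation}
whenever $d(y)\ge R$ and $R$ is large. The constants do not depend on $y$ or $R$.

\emph{Step 4: convergence of the phase.} Let $m(t)=\delta e^{-\kappa(t-t_0)}$ and
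\[
\overline V=V\Big(t+\omega'\int_{t_0}^tm,\,x\Big)+\eps h+m .
\]
For $\omega'$ large and $\eps,\delta$ small, this is a supersolution for $t\ge t_0$ in $\Omega_y$. Indeed, by \eqref{lin} and the uniform continuity of $f_u$, adding $\eps h$ contributes a nonnegative term to $\cN\overline V$. The terms containing $m$ are treated as in Lemma \ref{barrier}, using Lemma \ref{props}(a).

Fix such an $\eps$, fix $b\in\LL$, and let $V^b(t,x)=V(t+p\cdot b,x+b)$. By \eqref{slow}, $V^b\le V+\eps h$ on $\R\times\partial\Omega_y$ if $R$ is large. Since $d(x)\to\infty$ as $|x|\to\infty$ in $\Omega_y$, we also have $V^b\le V+\delta$ on $\{t_0\}\times\Omega_y$ for very negative $t_0$. Hence $V^b\le\overline V$. Let $t_0\to-\infty$ and then $\delta\to0$. With \eqref{vertex} we get $V^b-V\le Ce^{-cd(x)}$ in $F_i$.

By Lemma \ref{props}(a), it follows that $\vartheta(z)-\vartheta(z+b)\le Ce^{-cd(z)}$ for $z\in F_i$ with $d(z)$ large. As $b$ is arbitrary, $|\nabla\vartheta|\le Ce^{-cd}$ there. Since $d(x+sv_i)\ge d(x)+c_0s$, the function $\vartheta(x+sv_i)$ has a limit $\tau_i$ as $s\to\infty$. This limit does not depend on $x$, and $|\vartheta-\tau_i|\le Ce^{-cd}$. This completes the proof.
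\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $T=\min_ip_i\cdot x$, so that $\partial^+T(0)=P$. If a front exists, (E1) gives $H\le1$ on $P$, and then (E2) gives \eqref{trans}. If $H=1$ at a point of $P$ that is not a vertex, then $H$ has an interior maximum along a segment of $P$. This contradicts (E2), so \eqref{chord} holds.

Conversely, \eqref{trans} makes each $p_i$ a vertex of $P$, and hence the slope of a facet. For $x\in\cR$, the set $\partial^-T(x)$ is empty, and $\partial^+T(x)$ is the face of $P$ spanned by the slopes of the adjacent facets. So $T$ is admissible. The case of the maximum is symmetric.
\end{proof}

\section{Stability of curved fronts}

\begin{proof}[Proof of Theorem \ref{stab}]
By Proposition \ref{apriori} and \eqref{asym}, $u-V_\tau\to0$ as $D(t,x)\to\infty$, uniformly for $t\ge0$. Suppose that $|u-V_\tau|(t_k,x_k)\ge c>0$ with $t_k\to\infty$. Then $D(t_k,x_k)$ is bounded. Take $z_k\in\LL$ nearest to $x_k$. The translates of $u$ and $V_\tau$ by $(t_k,z_k)$ tend to two different fronts with the same interface function $\lim_k(T(\cdot+z_k)-t_k)$. The sets $\Pi-z_k$ converge locally to a finite union $\Pi'$ of affine hyperplanes. The difference of the two fronts tends to $0$ uniformly as $\dist(x,\Pi')\to\infty$. This contradicts Lemma \ref{props}(d).
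\end{proof}

\section{Curved fronts without transversality}

Let $K$ be as in Theorem \ref{degen}. By Theorem \ref{main}, a maximum of pulsating fronts need not stay at a bounded distance from a front. We therefore recenter the approximating solutions. Their phases are chosen by a fixed point argument, so that no facet is lost in the limit.

\subsection{A compact class of fronts}

Let $h_K(y)=\max(0,\max_{p\in K}p\cdot y)$, the support function of $\conv(K\cup\{0\})$. By homogeneity, $H\le1$ on this set, with equality only on $\ext K$. We call a function $u$ \emph{$K$-monotone} if
\[
u(t+s,x+z)\ge u(t,x)\qquad\text{for all }z\in\LL,\ s\ge h_K(z).
\]
By Harnack's inequality there is $\sigma_0\in(0,\sigma)$ such that every entire solution with $V(0,0)=\sigma_0$ satisfies $V(-1,\cdot)\le\sigma$ on the period cell $\prod_l[0,L_l]$. Let $\cM(K)$ be the set of $K$-monotone entire solutions with $V(0,0)=\sigma_0$. It is compact for locally uniform convergence.

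Let $V\in\cM(K)$. The monotone limits $V(\pm\infty,\cdot)$ are periodic steady states. Since $V(-\infty,\cdot)\le\sigma$, this limit is $0$, and so $V_t>0$. Hence $V(\theta_V(z),z)=\sigma_0$ defines $\theta_V(z)$ for each $z\in\LL$. This number depends continuously on $V$, and $\theta_V(z+b)-\theta_V(z)\le h_K(b)$. We extend $\theta_V$ to $\R^N$ with Lipschitz constant $\max_K|p|$. The translates $V^{[z]}=V(\cdot+\theta_V(z),\cdot+z)$ belong to $\cM(K)$. Thus $V\le\sigma$ for $t\le\theta_V(x)-C$.

\begin{lemma}\label{class}
Each $V\in\cM(K)$ is a front with interface function $\theta_V$, and \eqref{front} is uniform over $\cM(K)$. Moreover $Z(V)\subset\ext K$, and
\begin{equation}\label{incr}
\theta_V(z+b)-\theta_V(z)\ge\inf_{p\in Z(V)}p\cdot b\qquad(z,b\in\LL).
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be a limit of $\theta_V(k\,\cdot)/k$. Choose a point $x$ at which $\partial^-S(x)$ is not empty, and $q\in\partial^-S(x)$. Then $q\cdot y\le h_K(y)$ for all $y$, so $H(q)\le1$. By Lemma \ref{blow}, some translates $V^{[z_k]}$ tend to $\tilde V\in\cM(K)$ with $\tilde V\le\sigma$ for $t<q\cdot x-C$. Lemma \ref{liou} gives $H(q)=1$. By \eqref{tail} we can apply Lemma \ref{slide} to $u_q$ and $\tilde V$, and this gives $\sup\tilde V=1$. So $\max V(+\infty,\cdot)=1$, and $V(+\infty,\cdot)\equiv1$ by the strong maximum principle.

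By compactness there is $M$ such that $V(M,\cdot)>1-\sigma$ on the period cell for all $V\in\cM(K)$. Apply this to each $V^{[z]}$ and use Lemma \ref{tails}. This proves the first claim. If $p\in Z(V)$, then $u_p$ is $K$-monotone. So $p\cdot y\le h_K(y)$ for all $y$, and $H(p)=1$ gives $p\in\ext K$. Finally, \eqref{incr} follows from Lemma \ref{props}(b) for $-b$.
\end{proof}

All this also applies to any polytope $P$ with vertices in $\ext K$, and $\cM(P)\subset\cM(K)$. The next lemma says that a facet which is present somewhere extends to infinity.

\begin{lemma}\label{persist}
Let $P$ be such a polytope, $V_0\in\cM(P)$, $p\in Z(V_0)$ and $\eps>0$. There are a constant $C$ and a neighborhood of $V_0$ in $\cM(P)$ in which every $V$ satisfies
\[
p\in Z(V),\qquad\theta_V(z)\le p\cdot z+\eps|z|+C\quad(z\in\LL).
\]
\end{lemma}

\begin{proof}
Choose $b\in\LL$ with $(p'-p)\cdot b\ge2$ for all other vertices $p'$. Put $w(z)=\theta_V(z)-p\cdot z$, and let $0<\eps'<1$. We claim that there is a positive integer $R$ such that, for all $V\in\cM(P)$ and $z\in\LL$,
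\begin{equation}\label{step}
w(z+Rb)-w(z)\le R\quad\Longrightarrow\quad w(z+2Rb)-w(z+Rb)\le\eps'R .
\end{equation}
Otherwise there are counterexamples $V_R$ with $z=0$. Let $S$ be a limit of $\theta_{V_R}(R\,\cdot)/R$. By Lemmas \ref{blow} and \ref{class}, each $\partial^-S(x)$ consists of vertices of $P$.

The function $S_r(x)=\min_y(S(y)+|x-y|^2/2r)$ is semiconcave. Its gradient, where it exists, belongs to some $\partial^-S(y)$. So on almost every line its derivative takes finitely many values and cannot jump upward. Hence $S_r$ is concave, and so is $S=\lim_{r\to0}S_r$. Thus $S$ is a minimum of affine functions whose slopes are vertices of $P$.

The derivative of $s\mapsto S(sb)-sp\cdot b$ is therefore nonincreasing, with values in $\{0\}\cup[2,\infty)$. Its integral over $[0,1]$ is at most $1$, so it vanishes on $[1,2]$. But its integral over $[1,2]$ is at least $\eps'$. This contradiction proves \eqref{step}.

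Since $p\in Z(V_0)$, there is $z_0$ with $w(z_0+Rb)-w(z_0)<R$ for $V_0$, and hence for all nearby $V$. By \eqref{incr}, these $V$ have $p\in Z(V)$. Iterating \eqref{step} gives $w(z_0+kRb)\le C+\eps'Rk$ for $k\ge0$. Given $z$, let $k$ be the least integer with $kR\ge|z-z_0|\operatorname{diam}P$. Then $(p'-p)\cdot(z_0+kRb-z)\ge0$ for all vertices $p'$, and \eqref{incr} gives $w(z)\le w(z_0+kRb)$. It remains to choose $\eps'$ with $\eps'\operatorname{diam}P\le\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{degen}}

Let $p_1,p_2,\dots$ be a finite or infinite sequence of distinct points that is dense in $\ext K$, and let $P_m=\conv\{p_1,\dots,p_m\}$. For a Lipschitz function $\theta$ on $\LL$, $j\ge2$ and $k\ge1$, set
\begin{align*}
\Delta_j(\theta)&=\sum_{z,b\in\LL}e^{-|z|-|b|}\big(\theta(z+b)-\theta(z)-h_{P_{j-1}}(b)\big)_+,\\
\Lambda_k(\theta)&=\sup_{z\in\LL}\Big(\theta(z)-\min_{j\le k}p_j\cdot z-|z|/k\Big).
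\end{align*}
We write $\Delta_j(V)$ and $\Lambda_k(V)$ when $\theta=\theta_V$. Each $\Delta_j$ is continuous under pointwise convergence of uniformly Lipschitz functions. By Lemma \ref{props}(b) and the definition of $Z(V)$, for $V\in\cM(P_m)$ we have
\begin{equation}\label{equiv}
\Delta_m(V)=0\iff p_m\notin Z(V)\iff V\in\cM(P_{m-1}).
\end{equation}
By Lemma \ref{persist}, the set of $V\in\cM(P_m)$ with $p_1,\dots,p_k\in Z(V)$ is open in $\cM(P_m)$. On this set $\Lambda_k$ is finite and continuous, because locally it is a maximum over a fixed finite set.

\emph{Step 1: choice of constants.} We choose numbers $\gamma_m>0$ and $C_m$ by induction. For $1\le k\le m$ consider the compact sets
\[
\cS_{k,m}=\{V\in\cM(P_m):\ \Delta_j(V)=\gamma_j\text{ for }2\le j\le k,\quad\Delta_j(V)\le\gamma_j\text{ for }k<j\le m\}.
\]
We require that
\begin{equation}\label{ind}
p_1,\dots,p_k\in Z(V)\quad\text{and}\quad\Lambda_k(V)<C_k\qquad\text{for all }V\in\cS_{k,m}.
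\end{equation}
For $m=1$ we have $\theta_V(z)=p_1\cdot z$, and $C_1=1$ works. Let $m\ge2$ and $k<m$. The two conditions in \eqref{ind} define an open subset of $\cM(P_m)$ that contains $\cS_{k,m-1}$. By \eqref{equiv}, the compact sets $\cS_{k,m}$ decrease to $\cS_{k,m-1}$ as $\gamma_m\downarrow0$. So we can fix $\gamma_m>0$ such that \eqref{ind} holds for all $k<m$.

If $V\in\cS_{m,m}\subset\cS_{m-1,m}$, then also $p_m\in Z(V)$ by \eqref{equiv}. Thus $\Lambda_m$ is continuous on the compact set $\cS_{m,m}$, and we can choose $C_m$.

\emph{Step 2: $\cS_{m,m}$ is not empty.} For $\lambda=(\lambda_2,\dots,\lambda_m)\in[0,1]^{m-1}$ put $\lambda_{m+1}=0$ and $\pi_j=\lambda_2\cdots\lambda_j(1-\lambda_{j+1})$ for $1\le j\le m$. These weights add up to $1$. Let
\[
\underline u(t,x)=\max_{j:\,\pi_j>0}u_{p_j}(t+\log\pi_j,x).
\]
Fix $l\in\mathbb N$. Let $u$ equal $\underline u$ for $t\le-l$ and solve \eqref{eq} for $t>-l$. Then $u\ge\underline u$.

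The function $u$ is $P'$-monotone for $P'=\conv\{p_j:\pi_j>0\}$. Indeed, for $t\le-l$ the defining inequality follows from $u\ge\underline u$, and it persists by comparison because $s\ge0$. Likewise $u$ increases strictly in $t$ from $0$ to $1$. Define $\theta_\lambda$ on $\LL$ by $u(\theta_\lambda(z),z)=\sigma_0$. These functions are uniformly Lipschitz. The functions $\underline u$ and $u$ depend continuously on $\lambda$, locally uniformly, and hence so does $\theta_\lambda$.

By Brouwer's theorem there is $\lambda$ such that each $\lambda_j$ is the point of $[0,1]$ nearest to $\lambda_j+\gamma_j-\Delta_j(\theta_\lambda)$. If $\Delta_j>\gamma_j$, then $\lambda_j=0$. So $\pi_i=0$ for $i\ge j$, and $\Delta_j=0$, which is absurd. If $\Delta_j<\gamma_j$, then $\lambda_j=1$. Thus, for each $j$,
\[
\text{either}\quad\Delta_j(\theta_\lambda)=\gamma_j,\qquad\text{or}\quad\Delta_j(\theta_\lambda)<\gamma_j\ \text{ and }\ \pi_{j-1}=0 .
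\]

Let $l\to\infty$ along a sequence on which these alternatives do not change. Since $\underline u(-l,\cdot)\to0$ locally uniformly, we have $\theta_\lambda(0)+l\to\infty$. Hence $u(\cdot+\theta_\lambda(0),\cdot)$ tends to some $V\in\cM(P_m)$, and $\Delta_j(\theta_\lambda)\to\Delta_j(V)$. Suppose that the second alternative occurs, and let $j$ be the first such index. Then $V\in\cS_{j-1,m}$, so $p_{j-1}\in Z(V)$ by \eqref{ind}. But $V\in\cM(\conv\{p_i:i\le m,\ i\ne j-1\})$, which contradicts Lemma \ref{class}. Therefore $V\in\cS_{m,m}$.

\emph{Step 3: the front.} If $K=P_n$, take $V\in\cS_{n,n}$. Otherwise let $V$ be a limit of elements of $\cS_{m,m}$ as $m\to\infty$. Since $\cS_{m,m}\subset\cS_{k,m}$ and $\Lambda_k$ is lower semicontinuous, we then have $\Lambda_k(V)\le C_k$ for all $k$. This, or Lemma \ref{persist} when $K=P_n$, gives $\theta_V(z)\le T(z)+o(|z|)$. Put
\[
S(x)=\sup_{z\in\LL}\big(\theta_V(z)+T(x-z)\big).
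\]
By \eqref{incr}, $S=\theta_V$ on $\LL$. Also $S(x+y)-S(x)\ge T(y)$, so $S$ is Lipschitz and $S\ge T$. This proves the first part of the theorem.

\emph{Step 4: proof of (a) and (b).} Let $z_k/|z_k|\to e\in F_i$ and $V^{[z_k]}\to V_0$, and let $p\in Z(V_0)$. Lemma \ref{persist}, applied to $V^{[z_k]}$ at $-z_k$, gives $-S(z_k)\le-p\cdot z_k+\eps|z_k|+C$ for large $k$. Hence $p\cdot e\le T(e)$, and $p=p_i$. Now (a) follows from Lemma \ref{props}(c), the shift being fixed by $V_0(0,0)=\sigma_0$. Statement (b) follows from $S\ge T$, Theorem \ref{main} and Corollary \ref{cor}.

\emph{Step 5: proof of (c).} Fix $i$. Let $w=S-p_i\cdot x$, and in $F_i$ let
\[
\rho(x)=\Big(\sum_{j\ne i}\frac1{(p_j-p_i)\cdot x}\Big)^{-1}.
\]
Then $|\nabla^k\rho|\le C\rho^{1-k}$. Moreover $\nabla\rho$ is a combination of the vectors $p_j-p_i$ with positive coefficients whose sum lies in $[1/n,1]$. As $p_i$ is a vertex, $|\nabla\rho|\ge c$. So there are $s_1,c_1\in(0,1)$ such that $p_i+s\nabla\rho\in K\cap\Sigma$ and $1-H(p_i+s\nabla\rho)\ge c_1s^2$ for $0\le s\le s_1$. By the exponential convergence of $V$ and $\Phi$, there is $C_*$ such that, for $q\in\Sigma$ and $0<\eta\le1$,
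\begin{equation}\label{margin}
S(x)-r\ge C_*(1+|\log\eta|)\quad\Longrightarrow\quad V(t,x)\le\Phi(q,t-r,x)+\beta\eta\ \text{ for all }t.
\end{equation}

We claim that, for a large fixed $M$ and all $R>2M/s_1$, there is $y\in F_i$ with $\rho(y)=R$ and $w(y)\le2M\log R$. Suppose not. In $\Omega=\{M/s_1<\rho<R\}$ take
\[
\phi=p_i\cdot x+M\log(s_1\rho/M)-C_*(1+|\log c_1s_1^2|),\qquad\eta=c_1(M/\rho)^2 .
\]
For large $M$, \eqref{barhyp} holds with the upper sign. By \eqref{margin},
\begin{equation}\label{logbar}
V\le\Phi(\nabla\phi,t-\phi+\zeta,x)+\beta\eta
\end{equation}
holds on $\R\times\partial\Omega$ for every $\zeta\ge0$. Here we use $w\ge0$ where $\rho=M/s_1$, and $S-\phi\ge M\log R$ where $\rho=R$. It also holds in $\R\times\Omega$ for some large $\zeta=\zeta_0$.

Apply Lemma \ref{barrier} with $m_0=0$ and $\zeta(t)=\zeta_0-\frac12(t-t_0)\inf\eta$, until $\zeta$ reaches $0$. Since $t_0$ is arbitrary, \eqref{logbar} holds in $\R\times\Omega$ with $\zeta=0$. Therefore $S\ge\phi-C$ in $\Omega$, with $C$ independent of $M$ and $R$. On a fixed ray in $F_i$, at the point where $\rho=2M/s_1$, this gives $w\ge M\log2-C$. For large $M$ this contradicts $w=o(|x|)$ in $F_i$. The claim is proved.

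Given $x$, take $R=C(2+|x|)$ with $C$ large, and take $y$ as in the claim. Since $(p_j-p_i)\cdot y\ge R$ for $j\neq i$, we have $y-x\in F_i$. So $w(x)\le w(y)\le2M\log R$. This holds for every $i$, and (c) follows.\qed

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{example}]
Take $\LL=\mathbb Z^N$. Let $f_0(u)=u(1-u)(2u-1)$ and $\Psi(s)=1/(1+e^{-s})$. Then $\Psi'=\Psi(1-\Psi)$ and $\Psi''+f_0(\Psi)=0$.

\emph{Step 1: (H) holds.} We use the following result of \cite{D}, as stated in \cite[Theorem 1]{DG}. Suppose that $A=I$, $f\in C^1$, $0$ and $1$ are linearly stable, and all other periodic steady states between them are linearly unstable. Then in each direction there is a moving pulsating front or a stationary front connecting $0$ and $1$.

Since $f_0'\le1/2<4\pi^2$, differentiation and Poincar\'e's inequality show that periodic solutions of $\Delta u+f_0(u)=0$ are constant. By (A3), no other steady state is uniformly close to $0$ or $1$. So the other periodic steady states tend uniformly to $1/2$ as $\eps\to0$, and they are unstable because $f_0'(1/2)>0$. Finally $f\ge f_0+\eps u(1-u)$, and the latter reaction has the planar front $\Psi(\eps t-x\cdot e)$. Its Fife--McLeod subsolutions \cite{FM} exclude stationary fronts and give $c_e\ge\eps$.

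\emph{Step 2: $H$ is not convex.} Let $\mathbf e_1,\mathbf e_2$ be the first two coordinate vectors. Fix $e\ne-\mathbf e_1$ and put $a=e\cdot\mathbf e_1$. Let $b_e=0$ if $a<1$, and let
\[
b_{\mathbf e_1}=\int_\R(\Psi')^2\cos2\pi s\,ds\Big/\int_\R(\Psi')^2\,ds .
\]
We have $0<b_{\mathbf e_1}<1$, because $\Psi'=\frac14\operatorname{sech}^2(s/2)$ and $\operatorname{sech}$ has a positive Fourier transform. The operator $-\partial_s^2-f_0'(\Psi)$ on $L^2(\R)$ is nonnegative, with kernel spanned by $\Psi'$ and essential spectrum $[1,\infty)$. Hence
\[
-v''+4\pi^2(1-a^2)v-f_0'(\Psi)v=\Psi'\,(e^{-2\pi ias}-b_e)
\]
has a solution with $|v|+|v'|\le Ce^{-|s|/2}$. Let $s=X(t)-x\cdot e$ with $X'=O(\eps)$, and put
\[
w=\Psi(s)+\eps\operatorname{Re}\big(v(s)e^{2\pi i(x_1+as)}\big).
\]
The gradient of $x_1+as$ is orthogonal to $e$ and has squared length $1-a^2$. Therefore
\[
\cN w=\Psi'(s)\big(X'-\eps(2+b_e\cos2\pi X)\big)+O(\eps^2).
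\]
Take $X'=\eps(2+b_e\cos2\pi X)\pm M'\eps^2$. If $M$ and then $M'$ are large, and $\eps$ is small, then $w\pm M\eps^2$ is a supersolution or subsolution, as in Lemma \ref{barrier}.

The decay of $v$ gives $-C\eps^2\le w\le1+C\eps^2$. So for $M>C$ and a suitable $X(0)$, these functions lie respectively above and below the pulsating front at $t=0$. Comparing mean speeds gives
\[
c_e=\eps\sqrt{4-b_e^2}+O(\eps^2)\qquad\text{for each fixed }e\neq-\mathbf e_1 .
\]
Fix $r>0$ with $(4-b_{\mathbf e_1}^2)^{1/2}+2r<2$. For small $\eps$ we obtain $H(\mathbf e_1+r\mathbf e_2)>H(\mathbf e_1)+H(r\mathbf e_2)$.

\emph{Step 3: choice of the directions.} We work in the plane spanned by $\mathbf e_1$ and $\mathbf e_2$, where $\{H=1\}$ is a closed $C^2$ curve. By Step 2 and homogeneity, $\nabla^2H\,\xi\cdot\xi<0$ on some arc, where $\xi$ is the unit tangent. By Sard's theorem we can choose $p_1$ on this arc so that the curve has nonzero curvature at every point whose tangent is parallel to $\xi=\xi(p_1)$.

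Let $p_2$ be the first point $p_1+s\xi$, $s>0$, at which $H=1$. Then $H<1$ between $p_1$ and $p_2$, and $\nabla H(p_1)\cdot(p_2-p_1)=0$. At both ends $1-H$ vanishes to at most second order. The line through $p_1$ and $p_2$ misses $0$, because $\nabla H(p_1)\cdot p_1=1$. Let $e_0$ be its unit normal in the plane with $e_0\cdot p_1>0$, and let $e_i=p_i/|p_i|$. These vectors have the required properties.
\end{proof}

\end{document}
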